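\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainteo}{Theorem \ref{main}}
\newtheorem*{eulerteo}{Theorem \ref{euler}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bd}{\partial}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Minimal genus Seifert surfaces in circular thin position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Thin position, circle-valued Morse functions, Seifert genus}

\begin{abstract}
Manjarrez-Guti\'errez suggested that a minimal genus Seifert surface should always appear in circular thin position. We prove this for every knot when level surfaces are compared by Euler characteristic. For her original complexity we prove it for every knot whose minimal genus Seifert surfaces are free, and this sharpens her four-case theorem on circular thin position. We deduce additivity of width under connected sum. We also show that every knot with Morse-Novikov number two is almost fibered, with a thin level of minimal genus.
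\end{abstract}

\maketitle

\section{Introduction}

A circle-valued Morse function sweeps out the exterior $E(K)$ of a knot $K\subset S^3$ by surfaces, each consisting of a Seifert surface and possibly some closed components. Adapting the thin position of Scharlemann and Thompson \cite{ST}, Manjarrez-Guti\'errez \cite{MG} minimized the complexity of such a sweepout. The minimum is the \textit{circular width} of $K$, and a decomposition attaining it is a \textit{circular thin position}. Its levels alternate between incompressible \textit{thin} levels and weakly incompressible \textit{thick} levels. A non-fibered knot is \textit{almost fibered} if it has a circular thin position with a single thick level.

The main theorem of \cite{MG}, Theorem 3.7, says that a knot which is neither fibered nor almost fibered has either two non-isotopic incompressible Seifert surfaces, or a closed essential surface disjoint from an incompressible Seifert surface. It does not say which Seifert surfaces occur as thin levels. Remark 3.6 of \cite{MG} suggests that one of minimal genus always does. We call this the \textit{minimal genus conjecture}.

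The evidence has come from special families, such as prime knots of at most ten crossings \cite{Go} and free genus one knots \cite{MNR}, and from a distance bound of Lamb and Weed \cite{LW}. Hyperbolic genus one knots that are not almost fibered are studied in \cite{EGR,EGMR}. Eudave-Mu\~noz and Manjarrez-Guti\'errez \cite{EM} proved that circular width is additive for summands satisfying the conjecture. On the other hand, Baker and Manjarrez-Guti\'errez \cite{BM} showed that the analogous statement for the number of handles is false.

Our main theorem is the following.

\begin{mainteo}
Let $K\subset S^3$ be a knot and let $\DD$ be any circular thin position of $E(K)$. At least one of the following holds:
\begin{enumerate}
\item $K$ is fibered;
\item $K$ is almost fibered, and the only thin level of $\DD$ is a minimal genus Seifert surface;
\item $E(K)$ contains a closed essential surface disjoint from a minimal genus Seifert surface;
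\item $\DD$ has at least two thin levels, they are pairwise non-isotopic incompressible Seifert surfaces, and one of them has minimal genus.
\end{enumerate}
\end{mainteo}

Each case implies the corresponding case in \cite{MG}. Kakimizu's work \cite{Ka} already relates arbitrary incompressible Seifert surfaces to those of minimal genus. What is new is that a minimal genus surface is a level of the thin position itself.

Case (3) fails exactly when every minimal genus Seifert surface is \textit{free}, that is, has a handlebody as its exterior. So the conjecture holds, in every thin position, for small knots, for prime alternating knots \cite{Me}, for positive knots \cite{Oz}, and for connected sums of these.

The complexity in \cite{MG} is $-\chi$ plus the number of closed components. Suppose instead that we compare levels by $-\chi$, and use the number of closed components only to break ties. We call the resulting minimizers \textit{Euler thin}. For them the conjecture holds with no hypothesis.

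\begin{eulerteo}
Let $K$ be any non-fibered knot. In every Euler thin position of $E(K)$, some thin level has a minimal genus Seifert surface as a component. In some Euler thin position, a minimal genus Seifert surface is an entire thin level.
\end{eulerteo}

We do not settle the conjecture for the original complexity in case (3). Our construction can create closed components, and that complexity charges for each of them.

The proof cuts a whole sweepout along the lifts of a minimal genus surface to the infinite cyclic cover, and reassembles the pieces. For a single surface this is Kakimizu's construction \cite{Ka}; see also \cite{ST2}. Cutting a sweepout along a minimizer is familiar from min-max theory for area, for instance in \cite{CL}. For genus the difficulty is that cut and paste creates spheres, which spoil the Euler characteristic count. We control them by moving each thick level through a sequence of boundary compressions, in the spirit of Hartshorn \cite{Ha}.

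Section \ref{prelim} fixes definitions and collects facts about compression bodies. Section \ref{thinning} proves the two theorems. Section \ref{behavior} proves additivity under connected sum, and answers a question from \cite{BM} about knots with Morse-Novikov number two.

\section{Preliminaries}\label{prelim}

\subsection{Knots and surfaces}
Unless stated otherwise, $K$ is not fibered, and in particular is nontrivial. Seifert surfaces are connected, and $g(K)$ is the genus of $K$. A closed curve on a surface is \textit{essential} if it bounds no disk there. A two-sided surface is \textit{weakly incompressible} if it has no compressing disks on opposite sides with disjoint boundaries.

Let $\wt E$ be the infinite cyclic cover of $E=E(K)$. Let $\tau$ be the generator of the deck group that translates towards the positive end.

\begin{definition}
A \textit{level} is a compact properly embedded surface $\Sigma\subset\wt E$, with boundary a single lift of a longitude, which is the frontier of a region $X(\Sigma)$ containing the negative end and not the positive end. We say that $X(\Sigma)$ is \textit{below} $\Sigma$. The component of $\Sigma$ with boundary is its \textit{main component}.

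Sphere components are always discarded. Put $x(\Sigma)=-\chi(\Sigma)$, let $b(\Sigma)$ be the number of closed components, and define
\[
c(\Sigma)=x(\Sigma)+b(\Sigma),\qquad \bar c(\Sigma)=\bigl(x(\Sigma),b(\Sigma)\bigr).
\]
Pairs are ordered lexicographically.
\end{definition}

The function $c$ is the complexity of \cite{MG}. Compression along an essential curve lowers both $c$ and $\bar c$. It lowers $x$ by $2$ unless the curve lies on a torus component. We often identify a level with its image in $E$ when that image is embedded.

\subsection{Compression bodies}
A \textit{compression body} $A$ is obtained from $\bd_+A\times I$ by attaching 2-handles on one side and capping off any resulting spheres. It may be disconnected and may have handlebody components. The rest of its boundary consists of $\bd_-A$ and the vertical part $\bd_vA$.

In the next two lemmas $A$ lies between two levels. The surface $P\subset A$ is properly embedded, orientable and $\pi_1$-injective. It has no disk or sphere components, and $P\cap\bd_vA$ is empty or a core curve. The first lemma is standard.

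\begin{lemma}\label{standard}
\mbox{}
\begin{enumerate}
\item A component of $P$ that misses $\bd_+A$ is parallel into $\bd_-A\cup\bd_vA$. Consequently no Seifert surface in $A$ has smaller genus than the main component of $\bd_-A$.
\item Suppose that every component of $P$ meets $\bd_+A$, and that $P$ has no boundary compression towards $\bd_+A$. Then $P$ consists of annuli, and it misses a complete system of compressing disks for $\bd_+A$. In the remaining product each annulus is vertical or cuts off a collar of the boundary curve of $\bd_+A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By an innermost disk argument the component misses a complete disk system. It therefore lies in $\bd_-A\times I$, where \cite[Proposition 3.1]{Wa} applies. For the consequence, first compress the Seifert surface in $A$ as far as possible.

(2) Every arc in $A$ with endpoints on $\bd_+A$ is homotopic into $\bd_+A$ relative to its endpoints. If such an arc were essential in $P$, the loop theorem in the double of $A$ along $\bd_+A$ would give a boundary compression. So each component is an annulus with exactly one boundary curve on $\bd_+A$. Innermost disk and outermost arc arguments make a complete disk system disjoint from $P$. The description of the annuli in the product follows from \cite[Section 3]{Wa}.
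\end{proof}

\begin{lemma}\label{noparallel}
Suppose that no component of $P$ is parallel into $\bd_+A$. If $P$ has a boundary compression towards $\bd_+A$, then it has one whose result also has no component parallel into $\bd_+A$.
\end{lemma}

\begin{proof}
Let $P'$ be the result of a boundary compression along an arc $\alpha$. Then $P$ is recovered from $P'$ by attaching a band along an arc $\gamma\subset\bd_+A$ and pushing it into $A$. Suppose a component $P_0$ of $P'$ is parallel into $\bd_+A$, through a product region $N$. Choose it innermost, so that $N$ contains no other component. At least one end of $\gamma$ is on $P_0$, since $P_0$ is not a component of $P$.

If $\gamma\subset N$, the vertical disk over $\gamma$ compresses $P$, because its boundary crosses the band once. So $\gamma$ lies outside $N$. If both its ends are on $P_0$, then $P_0$ together with the band is a component of $P$ parallel into $\bd_+A$. Hence exactly one end is on $P_0$, and $\alpha$ separates its component of $P$.

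It follows that a boundary compression along a nonseparating arc always has the required property. In the remaining case $P_0$ is not a disk, so it contains a nonseparating arc away from the band. The vertical disk in $N$ over that arc is a boundary compressing disk for $P$, and we use it instead.
\end{proof}

\subsection{Circular decompositions}
A \textit{circular decomposition} $\DD$ of $E$ is a sequence of disjoint levels $F_1,S_1,\dots,F_k,S_k,F_{k+1}=\tau F_1$, each below the next, with the following property. The region $W_i$ between $F_i$ and $F_{i+1}$ is a union $A_i\cup_{S_i}B_i$ of compression bodies with $\bd_+A_i=\bd_+B_i=S_i$. The $F_i$ are the \textit{thin} levels and the $S_i$ are the \textit{thick} levels. We call the $W_i$ \textit{blocks}, and use the same words for all translates.

\begin{definition}
Let $cw(\DD)$ be the multiset $\{c(S_i)\}$ and let $\bar w(\DD)$ be the multiset $\{\bar c(S_i)\}$. Multisets are written in non-increasing order and compared lexicographically. The minima over all $\DD$ are the \textit{circular width} $cw(K)$ and the \textit{Euler width} $\bar w(K)$. A decomposition attaining them is a \textit{circular thin position} or an \textit{Euler thin position}, respectively. Both widths of a fibered knot are empty.
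\end{definition}

A \textit{chain} is a finite sequence of levels, each below the next, in which consecutive levels cobound a compression body. Either of the two may be its positive boundary. Given a chain from an incompressible Seifert surface $R$ to $\tau R$, delete the products and merge consecutive compression bodies that point the same way. The result is a circular decomposition. It has $R$ as a thin level, and its thick levels are members of the chain.

Call $\DD$ \textit{locally thin} if each $F_i$ is incompressible, and each $S_i$ is weakly incompressible and compresses into both $A_i$ and $B_i$. All compressing disks for $S_i$ in $W_i$ then have boundary on a single component, the \textit{active} component. This is not a torus, since it would then bound solid tori on both sides. The other components of $A_i$ and $B_i$ are products.

\begin{proposition}\label{thin}
\mbox{}
\begin{enumerate}
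\item Circular thin positions and Euler thin positions are locally thin.
\item If connected incompressible levels $G$ and $G'$ are joined by a chain whose members all have $x\le x(G')$, then $G$ and $G'$ are parallel.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is the weak reduction argument of \cite{CG,ST}; see \cite[Theorem 3.2]{MG}. A weak reduction replaces a thick level by two compressions of it, and a thick level adjacent to a product compression body can be deleted. The argument uses only that compression lowers the complexity, so it applies to $\bar c$ as well as to $c$.

For (2), apply these operations to the chain, keeping its ends fixed. The maximum of $x$ does not increase, and we end with a product or a locally thin splitting. In the latter case the thick level next to $G'$ has $x\ge x(G')+2$, which is impossible.
\end{proof}

\section{Thinning along a minimal genus Seifert surface}\label{thinning}

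We can now state the two theorems.

\begin{theorem}\label{euler}
Let $K$ be any non-fibered knot. In every Euler thin position of $E(K)$, some thin level has a minimal genus Seifert surface as a component. In some Euler thin position, a minimal genus Seifert surface is an entire thin level.
\end{theorem}

\begin{theorem}\label{main}
Let $K\subset S^3$ be a knot and let $\DD$ be any circular thin position of $E(K)$. At least one of the following holds:
\begin{enumerate}
\item $K$ is fibered;
\item $K$ is almost fibered, and the only thin level of $\DD$ is a minimal genus Seifert surface;
\item $E(K)$ contains a closed essential surface disjoint from a minimal genus Seifert surface;
\item $\DD$ has at least two thin levels, they are pairwise non-isotopic incompressible Seifert surfaces, and one of them has minimal genus.
\end{enumerate}
\end{theorem}

\subsection{Slices}
Let $R$ be an incompressible Seifert surface. Write $R_n=\tau^nR_0$ for its lifts, $\RR$ for their union, and $M_n$ for the region between $R_n$ and $R_{n+1}$. Whenever we intersect $\RR$ with a level, we assume that they are transverse and have disjoint boundaries.

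The $n$th \textit{slice} $\Sigma^n$ of a level $\Sigma$ is the frontier of $X(R_n)\cup(X(\Sigma)\cap M_n)$. Thus
\[
\Sigma^n=(\Sigma\cap M_n)\ \cup\ \overline{R_n\setminus X(\Sigma)}\ \cup\ (R_{n+1}\cap X(\Sigma)).
\]
We round corners, and push slices slightly to make them disjoint when needed. The main component of $\Sigma^n$ can be pushed into the interior of $M_n$, so it projects to a Seifert surface. If $\Sigma$ is below $\Sigma'$, each slice of $\Sigma$ is below the corresponding slice of $\Sigma'$. The construction is symmetric under exchanging above and below.

Call $\Sigma$ \textit{regular} if no sphere arises in any of its slices.

\begin{lemma}\label{sum}
A level $\Sigma$ is regular if all curves of $\Sigma\cap\RR$ are essential in $\RR$, or if there is just one exception and it is essential in $\Sigma$. For a regular level,
\begin{equation}\label{eq:sum}
\sum_{n\in\mathbb Z}\bigl(x(\Sigma^n)-x(R)\bigr)=x(\Sigma)-x(R).
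\end{equation}
\end{lemma}

\begin{proof}
A sphere in a slice must contain a curve of $\Sigma\cap\RR$. All such curves on the sphere are null-homotopic, hence inessential in $\RR$. If there is only one, it divides the sphere into a disk of $\RR$ and a disk of $\Sigma$. This proves the first statement. For the second, sum over $n$ the identity
\[
\chi(\Sigma^n)-\chi(R)=\chi(\Sigma\cap M_n)+\chi(R_{n+1}\cap X(\Sigma))-\chi(R_n\cap X(\Sigma)).\qedhere
\]
\end{proof}

If $R$ has minimal genus, every term on the left of \eqref{eq:sum} is nonnegative.

\subsection{Choosing the Seifert surface}
Fix a locally thin decomposition $\DD$. We say that $R$ is \textit{well placed} if:
\begin{itemize}
\item[(P1)] every curve in which $R$ meets a level of $\DD$ is essential in $R$;
\item[(P2)] every component of $R\cap W_i$ meets $S_i$;
\item[(P3)] no component of $R\cap A_i$ or $R\cap B_i$ is parallel into $S_i$.
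\end{itemize}

The following lemma is a well-known consequence of weak incompressibility; compare \cite{Sc}.

\begin{lemma}\label{position}
If $R$ meets the thin levels only in curves essential in $R$, then an isotopy supported in the interiors of the blocks achieves \textup{(P1)} and \textup{(P3)}.
\end{lemma}

\begin{proof}
It is equivalent to move the thick level $S$ of each block $W=A\cup_SB$, keeping $\bd S$ fixed. Sweep $S$ generically from a spine of $A$ to a spine of $B$, where the spines include the negative and vertical boundaries. Call a transverse position $S_t$ \textit{bad} if some curve of $S_t\cap R$ is essential in $S_t$ and bounds a disk in $R$. That disk lies in $W$. An innermost disk argument then gives a curve of $S_t\cap R$ bounding a compressing disk for $S_t$ in $W$. Near the start of the sweep this disk is below $S_t$, and near the end it is above.

Suppose all transverse positions are bad. Then we obtain disks on opposite sides, either at one position or at two positions separated by a single tangency. Their boundaries can be made disjoint, contrary to weak incompressibility. So some position is not bad. In that position every curve inessential in $R$ is inessential in $S_t$, and we remove these curves by isotopies across balls. Finally, push $S_t$ across any components of $R\cap A$ or $R\cap B$ parallel into it, innermost first. This only deletes curves of intersection.
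\end{proof}

Let $W=A\cup_SB\subset\wt E$ be a block, lying between thin levels $F$ and $F'$. A \textit{level in $A$} is a level $\Sigma$ with $X(F)\subset X(\Sigma)\subset X(S)$. Levels in $B$ are defined similarly.

\begin{definition}
The surface $R$ has \textit{slack} in $W$ if:
\begin{itemize}
\item[(S1)] $x(S^j)\le x(S)-2$ for all $j$;
\item[(S2)] whenever $R_n$ meets $W$, we have $x(\Sigma^n)\le x(\Sigma)-2$ for every regular level $\Sigma$ in $A$, and $x(\Sigma^{n-1})\le x(\Sigma)-2$ for every regular level $\Sigma$ in $B$.
\end{itemize}
\end{definition}

\begin{lemma}\label{slack}
Suppose no thin level of $\DD$ has a minimal genus Seifert surface as a component. Then there is a well placed minimal genus Seifert surface that has slack in every block it meets.
\end{lemma}

\begin{proof}
For a Seifert surface $R$, let $s(R)$ be the number of thick levels in $\wt E$ met by a single lift of $R$. Among minimal genus Seifert surfaces, choose $R$ to minimize $s(R)$. Subject to this, minimize the number of curves in which $R$ meets the thin levels.

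These curves are essential in $R$. Otherwise, since the thin levels are incompressible, we could replace a disk of $R$ by a copy of an innermost disk in a thin level. This would lower the number of curves without raising $s$.

Suppose a component of $R\cap W_i$ misses $S_i$. By Lemma \ref{standard}(1) it is parallel into a thin level, allowing $\bd R$ to move. It is not all of $R$, by our hypothesis on $\DD$. Pushing an innermost such component across the thin level lowers the number of curves and does not raise $s$. Hence (P2) holds.

Now apply Lemma \ref{position}. The isotopy does not change which blocks a lift of $R$ meets, and by (P2) that lift already met the thick levels of all those blocks. So $s$ does not increase. The new surface is again a minimizer, so it still satisfies (P2) and is well placed.

Suppose $R_n$ meets the block $W$. Let $m<n$ be the largest index below $n$ with $R_m\subset X(F)$. We claim that
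\begin{equation}\label{eq:gain}
x(\Sigma^m)\ge x(R)+2\qquad\text{for every level $\Sigma$ in $A$.}
\end{equation}
It suffices to show that the main component $R'$ of $\Sigma^m$ does not have minimal genus.

First suppose $R_{m+1}$ meets $W$. Then it meets $S$, by (P2). Since $R_m\subset X(\Sigma)$, the surface $R'$ is made of pieces of $\Sigma$ and of $R_{m+1}\cap X(\Sigma)$. After a small push into $X(\Sigma)\cap M_m$ it misses $S$, and every thick level that it meets is also met by $R_{m+1}$. Thus $s(R')<s(R)$, and $R'$ cannot have minimal genus.

Otherwise $R_{m+1}$ lies above $F'$, by the choice of $m$. Then $R'$ is the main component of $\Sigma$. By Lemma \ref{standard}(1) its genus is at least that of the main component of $F$, which exceeds $g(K)$. This proves \eqref{eq:gain}.

Symmetrically, there is $m'\ge n$ such that $x(\Sigma^{m'})\ge x(R)+2$ for every level $\Sigma$ in $B$. The terms of \eqref{eq:sum} are nonnegative, $m\ne n$, and $m'\ne n-1$, so (S2) follows. For $\Sigma=S$ the two distinct terms with indices $m$ and $m'$ are both at least $2$, which gives (S1).
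\end{proof}

\subsection{Slicing a block}
The next proposition is the main step. It does not require $R$ to have minimal genus.

\begin{proposition}\label{block}
Let $R$ be a well placed incompressible Seifert surface with slack in $W$. For every $j$ there is a chain from $F^j$ to $(F')^j$ all of whose members have $x\le x(S)-2$.
\end{proposition}

\begin{proof}
By symmetry it is enough to join $F^j$ to $S^j$. We move a level $\Sigma$ down from $S$ to $F$ and record its slices.

\smallskip\noindent\textit{The descent.}
At the beginning of each step the following conditions hold:
\begin{itemize}
\item $\Sigma$ and $F$ cobound a compression body $A_\Sigma\subset A$, with $\bd_+A_\Sigma=\Sigma$;
\item all curves of $\Sigma\cap\RR$ are essential in $\RR$;
\item every component of $P=\RR\cap A_\Sigma$ meets $\Sigma$.
\end{itemize}
They hold for $\Sigma=S$ by (P1) and (P2). They imply that $\Sigma$ is regular, and that $P$ is $\pi_1$-injective without disk components.

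Suppose $P$ has a boundary compressing disk $\Delta$ towards $\Sigma$, meeting $P$ in an arc $\alpha\subset R_n$. Push $\Sigma$ down across $\Delta$, obtaining an isotopic level $\Sigma'$. This cuts $P$ along $\alpha$, and adds a band to the part of $R_n$ above the level.

If $\alpha$ is not in an annulus component of $P$, no disk is created on either side. The three conditions persist, and the step ends with $\Sigma'$.

If $\alpha$ is in an annulus component, that annulus becomes a disk $\delta\subset R_n$. Compress $\Sigma'$ down along $\delta$ and discard any ball component of the region below. Such a ball misses $\RR$. The resulting level $\Sigma''$ satisfies the three conditions, and the step ends with it. We call this an \textit{annulus step}.

A step of the first kind raises $\chi(P)\le0$. An annulus step preserves $\chi(P)$ and deletes a component. So the process stops, and Lemma \ref{standard}(2) then applies. We finish by compressing $\Sigma$ along a complete disk system that misses $\RR$. This compresses its slices downwards. By the description of $P$ in the remaining product, the resulting slices are parallel to those of $F$.

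We make one choice in this process. Up to and including the first annulus step, we choose $\Delta$ by Lemma \ref{noparallel}; this is possible by (P3). In the first annulus step, therefore, $\delta$ is not parallel into $\Sigma'$. So $\bd\delta$ is essential in $\Sigma'$, with two consequences. The level $\Sigma'$ is regular, by Lemma \ref{sum}. Also, $\Sigma'$ is isotopic to $S$ and $\bd\delta$ lies on its active component, so $x(\Sigma'')=x(S)-2$. All later levels thus have $x\le x(S)-2$.

\smallskip\noindent\textit{The effect on slices.}
A step along $R_n$ affects only the slices with indices $n-1$ and $n$, as follows.
\begin{itemize}
\item If $\Delta\subset M_n$, the push across $\Delta$ changes both slices by an isotopy. In each case it removes from the region below the slice a ball meeting the slice in a disk.
\item If $\Delta\subset M_{n-1}$, the push compresses slice $n-1$ downwards along $\Delta$. It also drills out of the region below slice $n$ a tunnel along a copy of $\alpha$ just above $R_n$. So the old slice $n$ is obtained from the new one by one compression upwards.
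\item The compression along $\delta$ changes slice $n-1$ by an isotopy. It compresses slice $n$ downwards along a copy of $\delta$ just above $R_n$.
\end{itemize}
Spheres can occur in two ways. They may bound the discarded balls, or one may appear in $(\Sigma')^{n-1}$ as the union of $\delta$ and a disk of $\Sigma'$. In both cases the sphere bounds a ball component of the region below the slice, and we discard that ball. Hence, for each $j$, the recorded slices in reverse order form a chain from $F^j$ to $S^j$.

\smallskip\noindent\textit{The estimate.}
If $R_j$ misses $W$, slice $j$ is only isotoped or compressed during the descent. Its value of $x$ never exceeds $x(S^j)$, and (S1) gives the bound.

Suppose $R_j$ meets $W$. For every regular level $\Sigma$ in the descent, (S2) gives
\[
x(\Sigma^j)\le x(\Sigma)-2\le x(S)-2.
\]
The only levels that may fail to be regular are the intermediate levels $\Sigma'$ of annulus steps after the first. Such a step starts from a regular level $\Sigma$ with $x(\Sigma)\le x(S)-2$, and the push adds at most one tube to slice $j$. Therefore
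\[
x\bigl((\Sigma')^j\bigr)\le x(\Sigma^j)+2\le x(\Sigma)\le x(S)-2.\qedhere
\]
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{euler}]
Let $\DD$ be Euler thin, hence locally thin. Suppose that no thin level has a minimal genus component, and choose $R$ by Lemma \ref{slack}. For each block $W_i$, $1\le i\le k$, and each $j\in\mathbb Z$, we have a chain from $F_i^j$ to $F_{i+1}^j$ as follows.

If $\RR$ meets $W_i$, use Proposition \ref{block}. Every member of this chain has $\bar c<\bar c(S_i)$.

If $\RR$ misses $W_i$, use $F_i^j,S_i^j,F_{i+1}^j$. These levels are all parallel, except for the one index $j$ such that $M_j$ contains the active component. The slice $S_i^j$ consists of some of the closed components of $S_i$, together with either the main component of $S_i$ or a lift of $R$. Since $R$ has minimal genus, $\bar c(S_i^j)\le\bar c(S_i)$.

Translate each chain into $M_0$ by $\tau^{-j}$. It becomes a chain between the zeroth slices of the two ends of $\tau^{-j}W_i$. As these blocks run through $\wt E$ in order, the chains fit together to join $R_0$ to $R_1$. All but finitely many are trivial. We obtain a circular decomposition $\DD'$ with $R$ as a thin level.

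Each thick level of $\DD'$ is the upper end of a nontrivial compression body in one of the chains, and is its positive boundary. So a block missed by $R$ contributes at most one entry to $\bar w(\DD')$, and that entry is no larger than the block's entry in $\bar w(\DD)$. A block met by $R$ contributes finitely many strictly smaller entries. As $R$ meets some block, $\bar w(\DD')<\bar w(\DD)$. This contradiction proves the first statement.

For the second, let $R$ be a minimal genus component of a thin level of $\DD$. Thicken that level to a product collar between the adjacent blocks, with $R$ in its interior. The collar contributes only products when it is sliced, and $R$ misses every block. The same construction gives a decomposition $\DD'$ with $R$ as a thin level and $\bar w(\DD')\le\bar w(\DD)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that (1) and (3) fail. We first note that a decomposition has connected thin levels if and only if it has connected thick levels. A closed component of a thick level cannot bound handlebodies on both sides, so it gives a closed component of a thin level. Conversely, a closed component of a thin level bounds a region of $E$ disjoint from $\bd E$. The adjacent component of a compression body inside that region has closed positive boundary.

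Identify an integer $n$ with the pair $(n,0)$. Then $\bar c(\Sigma)\le c(\Sigma)$, with equality exactly when $\Sigma$ is connected. So $\bar w\le cw$ for every decomposition, with equality exactly when all its levels are connected.

By Theorem \ref{euler} there is an Euler thin position $\DD'$ with a minimal genus thin level $R$. A closed component of a thin level of $\DD'$ would be incompressible and disjoint from $R$. It could not be parallel to $\bd E$, since it misses a Seifert surface, so (3) would hold. Hence all levels of $\DD'$ are connected, and
\begin{equation}\label{eq:squeeze}
cw(\DD')=\bar w(\DD')\le\bar w(\DD)\le cw(\DD)\le cw(\DD').
\end{equation}
Equality holds throughout. Thus $\DD$ is Euler thin and its levels are connected. By Theorem \ref{euler}, one of its thin levels is a minimal genus Seifert surface.

If $\DD$ has only one thin level, (2) holds. Otherwise, suppose two thin levels are isotopic. Being disjoint and incompressible, they cobound a product \cite[Lemma 3.10]{MG}. Deleting the blocks in that product lowers the width, which is impossible. So (4) holds.
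\end{proof}

\begin{remark}\label{equal}
By \eqref{eq:squeeze}, $cw(K)=\bar w(K)$ when all minimal genus Seifert surfaces are free. Also, conventions differ on whether 0-handles and 3-handles are allowed in a circular decomposition. We have allowed both. Theorem \ref{main} holds under any of these conventions, because the decomposition $\DD'$ in \eqref{eq:squeeze} has connected levels and so uses neither.
\end{remark}

\section{Behavior of circular width}\label{behavior}

\subsection{Connected sum of knots}
For a width $w$ and an integer $m$, let $w+m$ be obtained by adding $m$ to each entry. For pairs, add $m$ to the first coordinate. In this subsection the knots may be fibered.

\begin{theorem}
For all knots $K_1$ and $K_2$,
\[
\bar w(K_1\sharp K_2)=\bigl(\bar w(K_1)+2g(K_2)\bigr)\cup\bigl(\bar w(K_2)+2g(K_1)\bigr).
\]
If all minimal genus Seifert surfaces of $K_1$ and $K_2$ are free, the same formula holds for $cw$.
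\end{theorem}

The argument is that of \cite{EM}, with Theorem \ref{euler} supplying the hypothesis needed there.

\begin{proof}
We may assume that both knots are nontrivial and that they are not both fibered. Choose Euler thin positions with minimal genus thin levels $G_1$ and $G_2$, using the fiber for a fibered summand. Starting from the boundary connected sum of $G_1$ and $G_2$, attach first the handles for $K_1$ and then those for $K_2$, as in \cite[Section 4.1]{MG}. This decomposition has the width on the right of the formula.

Conversely, take an Euler thin position of $K_1\sharp K_2$. In a locally thin decomposition the summing annulus can be made to meet each level in a single arc \cite[Proposition 5.1]{EM}; see also \cite{Ba}. It then cuts each compression body into two compression bodies, one for each summand. By weak incompressibility, each block is a product on one side of the annulus.

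The blocks that are nontrivial on the $K_1$ side give a circular decomposition of $E(K_1)$, or a fibration if there are none. For such a block, the part of the thick level on the other side contains a Seifert surface for $K_2$. So its $\bar c$ is at least that of the thick level for $K_1$, plus $2g(K_2)$. The same holds with the summands exchanged, and this gives the reverse inequality.

Finally, a minimal genus Seifert surface of $K_1\sharp K_2$ is a boundary connected sum of minimal genus surfaces of the summands, and it is free if they are. The last statement therefore follows from Remark \ref{equal}.
\end{proof}

\subsection{Knots with Morse-Novikov number two}
The Morse-Novikov number $MN(K)$ is the least number of critical points of a regular circle-valued Morse function on the complement of $K$. There are knots for which it is not realized by any minimal genus Seifert surface, and \cite{BM} asks whether this can happen when $MN(K)=2$. It cannot, whether or not the Seifert surfaces of $K$ are free.

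\begin{theorem}
If $MN(K)=2$, then $E(K)$ has a circular decomposition with one 1-handle, one 2-handle, and a minimal genus thin level. In particular $K$ is almost fibered and $cw(K)=\{2g(K)+1\}$.
\end{theorem}

\begin{proof}
The knot is not fibered. By \cite[Lemma 1.2]{Ba}, the Morse-Novikov number is realized by an incompressible Seifert surface $F$. So there is a decomposition with a single block $W=A\cup_SB$, between $F$ and $F'=\tau F$, in which $S$ is connected and $x(S)=x(F)+2$. A weak reduction would give a chain from $F$ to $F'$ with $x\le x(F)$. By Proposition \ref{thin}(2), $K$ would then be fibered. Hence the decomposition is locally thin.

Suppose $g(F)>g(K)$. Make a minimal genus Seifert surface meet $F$ in essential curves, and slice it along the lifts of $F$. The right side of \eqref{eq:sum} is negative, so some slice gives a Seifert surface disjoint from $F$ of smaller genus than $F$. Let $R$ have least genus among Seifert surfaces disjoint from $F$. It is incompressible, because $F$ is. By Lemma \ref{standard}(1) it lies in neither $A$ nor $B$, so by Lemma \ref{position} we may take it to be well placed.

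Just one lift, say $R_0$, meets $W$. For any level in $W$, the slices with index other than $-1$ and $0$ are lifts of $R$. If $\Sigma$ is a level in $A$, then $\Sigma^{-1}$ lies in $A$. Lemma \ref{standard}(1) gives $x(\Sigma^{-1})\ge x(F)\ge x(R)+2$. Likewise $x(\Sigma^0)\ge x(R)+2$ for every level $\Sigma$ in $B$. By \eqref{eq:sum}, $R$ has slack in $W$.

Proposition \ref{block} now gives a chain from $F^0=R_0$ to $(F')^0=F'$ with $x\le x(S)-2=x(F')$. By Proposition \ref{thin}(2), $R$ is parallel to $F$, although its genus is smaller. This contradiction shows that $g(F)=g(K)$.

Thus $c(S)=2g(K)+1$. Every thick level of a circular thin position has at least this complexity, so our decomposition is a circular thin position.
\end{proof}

\end{document}
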